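\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\cat}{\mathbf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dVR}[1]{\overrightarrow{\textnormal{VR}}(#1)}
\newcommand{\E}{\mathrel{E}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the McCord-type theorem for directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Mili\'cevi\'c and Scoville that a
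finite directed graph, regarded as a closure space, has the weak homotopy type of
its directed Vietoris-Rips complex. Given a map from a cube to the digraph, we
cover the cube by small balls and list them by increasing radius. In this order,
the values at the centers of overlapping balls form a directed clique, so a
partition of unity lifts the map to the complex up to homotopy. This one
construction gives both surjectivity and injectivity on homotopy groups, without
induction, subdivision or a gluing theorem. It also applies to infinite digraphs
and to singular homology.
\end{abstract}

\maketitle

\section{Introduction}

A space with finitely many points can receive uncountably many continuous maps
from a sphere, so its homotopy groups cannot be read off from their definition.
For finite topological spaces, McCord reduced the problem to one about polyhedra.

\begin{theorem}[{\citealp{McCord1966}}]
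Every finite $T_0$ space is the target of a weak homotopy equivalence from the
geometric realization of its order complex.
\end{theorem}

A finite $T_0$ space amounts to a partial order. An arbitrary reflexive relation
$E$ on a set $X$, that is, a digraph, still defines a \v{C}ech closure space, and
hence a pseudotopological space. The role of the order complex passes to the
directed Vietoris-Rips complex $\dVR{X,E}$, whose simplices are the sets that can
be listed as $v_0,\dots,v_n$ with $v_i\E v_j$ for $i<j$. The purpose of this paper
is to give a short proof of the main result of \citet{MS2026}.

\begin{theorem}[Mili\'cevi\'c and Scoville; Theorem~\ref{theorem:main} below]
\label{theorem:intro}
Every finite digraph $(X,E)$ admits a continuous map of closure spaces
$f_X\colon|\dVR{X,E}|\to(X,E)$ that is a weak homotopy equivalence.
\end{theorem}

The original proof is an induction on the number of vertices. Its inductive step
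is a gluing theorem for weak equivalences of pseudotopological spaces, which in
turn needs mapping cylinders, a computation of interiors in pushouts, relative
homotopy groups and a comparison theorem for excisive triads.

We use none of these. Instead we write down a lift, up to homotopy, of a given map
$g\colon I^n\to X$. Continuity of $g$ means that each point $z$ has a radius $r_z$
such that $g(w)\E g(z)$ whenever $d(w,z)<2r_z$. By the triangle inequality,
\[
B(w,r_w)\cap B(z,r_z)\neq\varnothing\ \text{ and }\ r_w\le r_z
\quad\Longrightarrow\quad g(w)\E g(z).
\]
Thus \emph{the radii supply the ordering that a directed clique requires}, and a
partition of unity turns $g$ into a map to $|\dVR{X,E}|$. The complete argument is
Lemma~\ref{lemma:lifting}, and the theorem follows by applying that lemma twice.
The only result of homotopy theory that we quote is the change of base point
isomorphism for an ordinary topological space. The proof covers all degrees, all
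base points, and every one of the maps $f_X$ constructed by \citet{MS2026}.

Section~\ref{section:discussion} contains two examples. Section~\ref{section:background}
fixes the definitions, and Section~\ref{section:main} proves the theorem. The
Appendix, on which the proof does not depend, removes the finiteness hypothesis
and treats singular (co)homology.

\subsection*{Related works}
We describe the earlier approaches to the theorem and then the sources of our tools.

\paragraph{\emph{Homotopy theory of graphs as closure spaces.}}
The closest work is \citet{MS2026}, from which we take the statement and the map
$f_X$. As reported there, \citet{TrevinoMarroquin2024} independently compared
graphs with their Vietoris-Rips complexes by other methods. There is also the
older theory of regular homotopy of finite digraphs. As we recall it,
\citet{BurzioDemaria1981,BurzioDemaria1986} deform maps into a digraph to a
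combinatorial form through a series of normalization theorems, and identify the
resulting homotopy groups with those of a polyhedron; a form of
Theorem~\ref{theorem:intro} therefore appears to go back to them. We have not been
able to consult the texts of these last three papers. For the homotopy theory of
closure spaces in general, see \citet{Rieser2021} and \citet{BM2024}.

\paragraph{\emph{Nerves and finite spaces.}}
Mapping a space to the nerve of a cover by a partition of unity is a construction
of Alexandroff and Kuratowski; see \citet[Section 4.G]{Hatcher2002}. Enlarging the
bigger of two intersecting balls is the familiar step in the Vitali covering lemma
and in the construction of star refinements in metric spaces. Condition (b) in the
proof of Lemma~\ref{lemma:lifting} is the star condition of simplicial
approximation. Homotopies that jump at one instant are standard for finite spaces
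\citep{McCord1966,Stong1966}, and \citet{MS2026} use one to contract minimal
neighborhoods. Our contribution is the observation that ordering balls by radius
makes these tools work for a relation that is neither transitive nor symmetric.

\section{Contributions to Applied Topology}
\label{section:discussion}

\begin{example}
Our proof represents the homotopy class of a map into a digraph by finitely many
samples, each with its own radius. Taking an arbitrary fine sample at a single
scale would not work. Let $X$ be the wheel graph, with a hub joined to each vertex
of a $4$-cycle $v_0,v_1,v_2,v_3$. Define $g$ on the closed unit disk by sending
$0$ to the hub and the sector $j\pi/2\le\arg z<(j+1)\pi/2$ to $v_j$. This map is
continuous by Lemma~\ref{lemma:continuity}, but $g(z)$ and $g(-z)$ are nonadjacent
for all $z\neq0$. Hence there are arbitrarily small sets whose images are not
simplices. Variable radii resolve this automatically: necessarily $2r_z\le|z|$ for
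$z\ne0$, so any cover by balls $B(z,r_z)$ must use the origin as a sample point.
\end{example}

\begin{example}
A metric space $(P,d)$ and a scale $r$ determine a graph $(P,E_r)$, in which points
at distance at most $r$ are adjacent. By Corollary~\ref{corollary:infinite}, this
graph has the weak homotopy type of its Vietoris-Rips complex even when $P$ is
infinite. For instance, if $P$ is the geodesic circle of length $1$ and
$1/3<r<2/5$, the complex is homotopy equivalent to $S^3$ \citep{AA2017}, and so
$\pi_3(P,E_r)\cong\mathbb{Z}$.
\end{example}

\section{Background}
\label{section:background}

We recall only what is needed to state the theorem.

\subsection{Graphs as closure spaces}
A \textbf{closure space} is a set $X$ with an operator $c$ on its subsets that
preserves finite unions, including the empty one, and satisfies $S\subset c(S)$
\citep{Cech1966}. A function $g$ between closure spaces is \textbf{continuous} if
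$g(c(S))\subset c(g(S))$ for all $S$. Topological spaces are closure spaces, with
$c(S)=\overline S$.

\begin{definition}
A \textbf{digraph} $(X,E)$ is a set with a reflexive relation. We regard it as a
closure space, usually written $X$, by putting
$c(S)=\{y\in X\mid x\E y\text{ for some }x\in S\}$.
\end{definition}

\begin{lemma}
\label{lemma:continuity}
A function $g$ from a topological space $Z$ to a digraph $X$ is continuous if and
only if each $z\in Z$ has a neighborhood all of whose points $w$ satisfy
$g(w)\E g(z)$.
\end{lemma}

\begin{proof}
If the condition holds and $z\in\overline S$, then $g(w)\E g(z)$ for some $w\in S$,
so $g(z)\in c(g(S))$. If it fails at $z$, let $S$ be the set of $w$ for which
$g(w)\E g(z)$ is false. Then $z\in\overline S$ but $g(z)\notin c(g(S))$.
\end{proof}

\subsection{Homotopy groups}
Let $I=[0,1]$. For a closure space $Y$ and $y\in Y$, the set $\pi_n(Y,y)$ consists
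of the continuous maps $(I^n,\partial I^n)\to(Y,y)$, modulo continuous homotopies
$I^n\times I\to Y$ that send $\partial I^n\times I$ to $y$. Here $I^0$ is a point
and $\partial I^0=\varnothing$. For $n\ge1$ it is a group under concatenation, and
continuous maps induce homomorphisms. (For a digraph, Lemma~\ref{lemma:continuity}
shows that maps can be pasted along finite closed covers, as these definitions
require.)

\begin{definition}
A continuous map $f\colon Y\to Y'$ is a \textbf{weak homotopy equivalence} if
$f_*\colon\pi_n(Y,y)\to\pi_n(Y',f(y))$ is bijective for all $y\in Y$ and $n\ge0$.
\end{definition}

Closure spaces form a full subcategory of the category $\cat{PsTop}$ of
pseudotopological spaces, and the inclusion preserves products
\citep[Section 2.3.1]{Preuss2002}. These notions are therefore the same in either
category.

\section{Main results}
\label{section:main}

Throughout this section, $(X,E)$ is a finite digraph.

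\subsection{Directed Vietoris-Rips complexes}

\begin{definition}
The \textbf{directed Vietoris-Rips complex} $K=\dVR{X,E}$ has as simplices the
nonempty finite subsets of $X$ whose elements can be listed as $v_0,\dots,v_n$ with
$v_i\E v_j$ for all $i<j$.
\end{definition}

We identify each $x\in X$ with the corresponding basis vector of $\mathbb{R}^X$,
and write $\supp p=\{x\in X\mid p_x\ne0\}$ for $p\in\mathbb{R}^X$. The
\textbf{geometric realization} of $K$ is the subspace
\[
|K|=\Bigl\{p\in[0,1]^X\Bigm|\sum_{x\in X}p_x=1,\ \supp p\in K\Bigr\}.
\]

\begin{remark}
\label{remark:quotients}
Gluing the simplices in $\cat{PsTop}$, as \citet{MS2026} do, gives the same space.
Indeed, let $q\colon P\to Z$ be a continuous surjection of compact Hausdorff
spaces. An ultrafilter converging to $z\in Z$ is the image of an ultrafilter on
$P$, which must converge to a point of $q^{-1}(z)$. Continuity in $\cat{PsTop}$ is
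tested on ultrafilters, so a function $g$ on $Z$ is continuous whenever $gq$ is.
\end{remark}

\subsection{Definition of \texorpdfstring{$f_X$}{f\_X}}
For $p\in|K|$, let $M(p)$ be the set of $x\in X$ for which $p_x$ is largest. It is
a nonempty subset of $\supp p$, and hence a simplex.

\begin{definition}
A \textbf{nearest vertex map} is a function $f_X\colon|K|\to X$ such that, for
every $p$, we have $f_X(p)\in M(p)$ and $v\E f_X(p)$ for all $v\in M(p)$.
\end{definition}

Such functions exist: take the last vertex in a listing of the simplex $M(p)$.
Since $\|p-x\|^2=\|p\|^2-2p_x+1$, the set $M(p)$ consists of the vertices nearest
to $p$. The maps of \citet{MS2026} select the last nearest vertex in a chosen
listing of $\supp p$, so they are all nearest vertex maps.

\begin{proposition}
\label{prop:continuous}
Every nearest vertex map is continuous.
\end{proposition}

\begin{proof}
Let $x=f_X(p)$. The finitely many inequalities $p_y<p_x$, for $y\notin M(p)$,
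remain true for all $q$ near $p$. For such $q$ we have
$f_X(q)\in M(q)\subset M(p)$, and so $f_X(q)\E f_X(p)$.
\end{proof}

\subsection{\texorpdfstring{$f_X$}{f\_X} is a weak homotopy equivalence}
Fix a nearest vertex map $f=f_X$. Note that $f(p)\in\supp p$ for all $p$. In
particular, $f$ fixes the vertices.

\begin{lemma}
\label{lemma:lifting}
Let $(Z,d)$ be a compact metric space and $A\subset Z$ a closed subset, possibly
empty. Let $g\colon Z\to X$ and $h\colon A\to|K|$ be continuous, with $g|_A=fh$.
Then there is a continuous map $k\colon Z\to|K|$ such that
\begin{enumerate}
\item $\supp k(a)\subset\supp h(a)$ for all $a\in A$;
\item the following function $H\colon Z\times I\to X$ is continuous, and so is a
homotopy from $g$ to $fk$:
\[
H(z,t)=\begin{cases}g(z),&t<1,\\ f(k(z)),&t=1.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $z\in Z$, choose $r_z>0$ so small that
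\begin{enumerate}
\item[(a)] $g(w)\E g(z)$ for all $w\in Z$ with $d(w,z)<2r_z$;
\item[(b)] $g(z)\in\supp h(a)$ for all $a\in A$ with $d(a,z)<r_z$.
\end{enumerate}
Lemma~\ref{lemma:continuity} gives (a). If $z\notin A$, then (b) is vacuous for
small $r_z$, since $A$ is closed. If $z\in A$, then the coordinate of $h(z)$ at the
vertex $g(z)=f(h(z))$ is positive, and (b) follows from the continuity of $h$.

By compactness, finitely many open balls $B_i=B(z_i,r_i)$, where $r_i=r_{z_i}$,
cover $Z$. Number them so that $r_1\le\dots\le r_m$, and put $x_i=g(z_i)$. If $i<j$
and $B_i$ meets $B_j$, then
\[
d(z_i,z_j)<r_i+r_j\le2r_j,
\]
so $x_i\E x_j$ by (a). Hence $\sigma(z)=\{x_i\mid z\in B_i\}$ is a simplex of $K$
for every $z$: list its elements by increasing index and delete repetitions. Define
\[
k(z)=\frac{\sum_i\varphi_i(z)\,x_i}{\sum_i\varphi_i(z)},
\qquad\text{where}\quad\varphi_i(z)=\max\{0,\,r_i-d(z,z_i)\}.
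\]
Since $\varphi_i$ is positive exactly on $B_i$, we have $\supp k(z)=\sigma(z)$.
Thus $k$ is a continuous map to $|K|$, and (1) follows from (b).

For (2) we use Lemma~\ref{lemma:continuity}. On the open set $Z\times[0,1)$, the
function $H$ is continuous because $g$ is. Consider a point $(z,1)$. As
$f(k(z))\in\sigma(z)$, we have $H(z,1)=x_i$ for some $i$ with $z\in B_i$. For all
$w$ near $z$ we have $g(w)\E x_i$ by (a), because $w\in B_i$, and
$f(k(w))\E x_i$, because $fk$ is continuous. Therefore $H(w,t)\E H(z,1)$ for all
such $w$ and all $t\in I$.
\end{proof}

\begin{theorem}
\label{theorem:main}
For every finite digraph $(X,E)$, every nearest vertex map
$f_X\colon|\dVR{X,E}|\to(X,E)$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
Let $n\ge0$. We first show that $f_*\colon\pi_n(|K|,x)\to\pi_n(X,x)$ is bijective
when $x$ is a vertex.

\textbf{Surjectivity.} Given $g\colon(I^n,\partial I^n)\to(X,x)$, apply
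Lemma~\ref{lemma:lifting} with $A=\partial I^n$ and $h$ constant at $x$. By (1),
$k$ sends $\partial I^n$ to $x$. Hence $H$ sends $\partial I^n\times I$ to $x$, and
$[g]=f_*[k]$.

\textbf{Injectivity.} Let $h_0,h_1\colon(I^n,\partial I^n)\to(|K|,x)$, and let
$g\colon I^n\times I\to X$ be a homotopy from $fh_0$ to $fh_1$ relative to
$\partial I^n$. Apply Lemma~\ref{lemma:lifting} with $A=\partial(I^n\times I)$,
taking $h$ to be $h_i$ on $I^n\times\{i\}$ and $x$ on $\partial I^n\times I$. By
(1), $k$ sends $\partial I^n\times I$ to $x$, so its ends $k_i=k(-,i)$ satisfy
$[k_0]=[k_1]$. Also by (1), the segment from $k_i(z)$ to $h_i(z)$ lies in the closed
simplex spanned by $\supp h_i(z)$. Thus $(1-t)k_i+th_i$ is a homotopy in $|K|$
relative to $\partial I^n$, and $[h_0]=[k_0]=[k_1]=[h_1]$.

\textbf{Other base points.} Only $n\ge1$ needs attention. Let $p\in|K|$ and
$x=f(p)$. The path $\gamma(t)=(1-t)p+tx$ in $|K|$ has $M(\gamma(t))=\{x\}$ for
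$t>0$, so $f\gamma$ is constant. Recall the isomorphism
$\beta_\gamma\colon\pi_n(|K|,x)\to\pi_n(|K|,p)$, which shrinks the domain of a map
$h$ to a concentric cube and fills the remaining shell radially with $\gamma$
\citep[Section 4.1]{Hatcher2002}. As $f\gamma$ is constant,
$f_*\beta_\gamma[h]=[fh\rho]$, where $\rho\colon I^n\to I^n$ expands the small cube
onto $I^n$ and projects the shell radially to $\partial I^n$. The straight line
homotopy from $\rho$ to the identity fixes $\partial I^n$, so
$f_*\beta_\gamma[h]=[fh]$. Hence $f_*$ is bijective at $p$, because it is bijective
at $x$.
\end{proof}

\appendix
\section{Infinite digraphs and singular homology}

We record two further consequences of the argument.

\begin{corollary}
\label{corollary:infinite}
Theorem~\ref{theorem:main} holds for digraphs of any cardinality, when $|K|$ is
given its CW topology.
\end{corollary}

\begin{proof}
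Finiteness was used only for the continuity of $f$, of $k$, and of the straight
line paths and homotopies in $|K|$. For $f$, fix $p$. Since $\supp p$ is finite,
there is a $\delta>0$ with $p_y\le p_{f(p)}-\delta$ for all $y\notin M(p)$. The set
of $q$ with $\max_y|q_y-p_y|<\delta/2$ meets each closed simplex in a relatively
open set, so it is open. On it $M(q)\subset M(p)$, and we conclude as in
Proposition~\ref{prop:continuous}. The other maps take values in finite
subcomplexes, where the topology is Euclidean. This is clear for $k$ and $\gamma$.
For $(1-t)k_i+th_i$, it holds because the compact set $h_i(I^n)$ lies in a finite
subcomplex \citep[Proposition A.1]{Hatcher2002}.
\end{proof}

The \textbf{singular chain complex} of a digraph $X$ is freely generated by the
continuous maps from standard simplices to $X$, with the usual boundary.
\citet{MS2026} obtain the next statement from a general theorem on weak
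equivalences in $\cat{PsTop}$. It also follows directly from
Lemma~\ref{lemma:lifting}.

\begin{corollary}
For a finite digraph, $f_X$ induces isomorphisms on singular homology and
cohomology with coefficients in any abelian group.
\end{corollary}

\begin{proof}
A total order on $X$ makes $|K|$ a $\Delta$-complex. Composing its characteristic
maps with $f$ gives singular simplices of $X$, which are distinct because $f$ fixes
the vertices. Let $S$ be any finite set of singular simplices of $X$ that contains
these and is closed under taking faces. Gluing one simplex for each member of $S$
gives a finite $\Delta$-complex $Z$, an inclusion $\iota\colon|K|\to Z$, and a map
$g\colon Z\to X$ with $g\iota=f$. The space $Z$ is compact and metrizable, and $g$
is continuous by Remark~\ref{remark:quotients}. Moreover, $g$ identifies the
simplicial chains of $Z$ with the singular chains spanned by $S$.

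Lemma~\ref{lemma:lifting}, with $A=|K|$ and $h=\id$, gives $k$ with $fk\simeq g$
and, by a straight line homotopy, $k\iota\simeq\id$. The two end inclusions
$Z\to Z\times I$ agree on homology, so $f_*k_*=g_*$. Likewise $k_*\iota_*=\id$.

Given a cycle in $X$, choose $S$ to contain its simplices. Its class then lies in
the image of $g_*$, and hence in that of $f_*$. Given a simplicial cycle $\alpha$ of
$|K|$ with $f_\#\alpha=\partial b$, choose $S$ to contain the simplices of $b$.
Then $\iota_*[\alpha]=0$, so $[\alpha]=k_*\iota_*[\alpha]=0$. Thus $f_*$ is an
isomorphism on integral homology, and the universal coefficient theorems give the
rest.
\end{proof}

\end{document}
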